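\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathsf T}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{An Exponential Gap between Nonnegative Rank\\
and Monotone Branching Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

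\begin{abstract}
An algebraic branching program factors the coefficients of a
noncommutative polynomial at every position of its monomials. When
negative weights are allowed, optimal factorizations at different
positions can always be joined into one program. Can nonnegative
factorizations be joined too, at least with a polynomial loss? We
construct an explicit polynomial of degree $d$ in two variables whose
coefficient matrices all have nonnegative rank equal to their rank, and
at most $4d^3$, although every monotone branching program for it has size
$2^{\Omega(d)}$. The exponent has the largest possible order. Nisan
(STOC 1991) asked whether nonnegative rank determines the size of monotone
programs. Fournier, Malod, Szusterman, and Tavenas (FSTTCS 2019) disproved
exact equality by a polynomial gap; our result excludes any polynomial
relation. The lower bound also holds for monotone noncommutative circuits.

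Each coefficient is a large constant plus an entry of a product of
orthogonal matrices. The constant pays for rounding a unit vector at any
one position. A narrow monotone program must lose information at many
positions, and a moment estimate shows that these losses multiply. The
argument also determines what several positions can reveal. Joint
nonnegative factorizations of polynomial width at every $s$ positions give
monotone size $2^{O(d/s)}$ up to a polynomial factor, and we show that this
is tight for $s$ up to order $d/\log d$. An extension gives distributions
whose past and future are linked by a small latent variable at every time,
but which no small hidden Markov model approximates.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A homogeneous polynomial of degree $d$ in noncommuting variables $x_0,x_1$
is a table of coefficients, one for each binary word of length $d$. An
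algebraic branching program produces this table by reading the word from
left to right. After $i$ letters, everything it retains about the prefix
passes through one layer of vertices. How large must that layer be, and can
one program be economical at all layers at once?

A matrix answers the first question. Let $M_i(f)$ have a row for each prefix
of length $i$ and a column for each suffix of length $d-i$. Its entry is the
coefficient in $f$ of their concatenation. A layer with $r$ vertices writes
$M_i(f)$ as a sum of $r$ matrices of rank at most one. Nisan~\cite{Nisan91}
proved that there is no further obstruction: the smallest program for $f$
has exactly $\sum_i\rank M_i(f)$ vertices.

A program is \emph{monotone} if its weights are nonnegative. The rank-one
summands are then nonnegative, and the least number of such summands is the
\emph{nonnegative rank}, written $\rank_+$. Thus every monotone program for
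$f$ has at least
\begin{equation}\label{eq:nisan}
 \sum_{i=0}^d\rank_+M_i(f)
\end{equation}
vertices. Nisan left open whether this bound characterizes monotone size.
Fournier, Malod, Szusterman, and Tavenas~\cite{FMST19} showed that equality
can fail. Their gap is polynomial, which leaves the possibility that
\eqref{eq:nisan} decides whether a family has monotone programs of
polynomial size. To our knowledge, no superpolynomial gap was known. We show
that the gap can be exponential in the degree, even when nonnegative rank
and ordinary rank agree at every position.

\subsection{Results}

Size counts vertices in a program and gates in a circuit. The width of a
program is the size of its largest layer. We call a polynomial
\emph{explicit} if a program for it, with signed weights, can be written
down in time $d^{O(1)}$. Section~\ref{sec:preliminaries} defines the models.

\begin{theorem}[Exponential gap]\label{thm:gap}
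For every sufficiently large $d$, there is an explicit homogeneous
polynomial $f$ of degree $d$ in two noncommuting variables, with positive
integer coefficients, such that
\[
 \rank_+M_i(f)=\rank M_i(f)\le4d^3\qquad(0\le i\le d),
\]
while every monotone branching program and every monotone noncommutative
circuit for $f$ has size $2^{\Omega(d)}$.
\end{theorem}

For this polynomial, \eqref{eq:nisan} equals the size of the best
\emph{unrestricted} program, which is $O(d^4)$. Nonnegative rank therefore
detects no cost of monotonicity at all. The true cost is as large as the
degree allows, up to the constant in the exponent: a program that stores the
entire prefix has size $O(2^d)$.

One might repair the bound by examining several positions together. Call the
boundary between two consecutive letters a \emph{cut}. A nonnegative
factorization at $s$ cuts uses a bounded number of states at each of these
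cuts and is unconstrained between them
(Definition~\ref{def:factorization}). If the cuts are evenly spaced and each
has $r$ states, then storing the letters since the last cut gives a monotone
program of width $r2^{\lceil d/(s+1)\rceil}$. The next theorem shows that
this exponent cannot be improved beyond a constant factor, even if
factorizations are available at every choice of $s$ cuts.

\begin{theorem}[Several cuts]\label{thm:cuts}
Let $c=10^{-6}$, $d\ge2$, and $1\le s\le cd/\log d$. There is an explicit
homogeneous polynomial $f$ of degree $d$ in two noncommuting variables, with
positive integer coefficients, such that:
\begin{enumerate}
\item $\rank_+M_i(f)=\rank M_i(f)\le4d^3$ for every $i$;
\item $f$ has a nonnegative factorization of width at most $8d^3$ at every
set of $s$ cuts;
\item every monotone branching program for $f$ has width at least
$2^{cd/s}$, and every monotone noncommutative circuit for $f$ has size at
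least $2^{cd/s}/d^2$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:gap} is the case $s=1$. The case $s=2$ is relevant to
circuits, where the usual argument separates an interval of positions from
its complement. All matrices obtained in that way have nonnegative rank
$O(d^6)$, and the circuit size is still $2^{\Omega(d)}$.

The gap also survives approximation. For a distribution on words,
$\rank_+M_i\le r$ says that past and future at time $i$ are independent
given some variable with $r$ values. A hidden Markov model requires such
variables at all times, forming a single Markov chain.

\begin{theorem}[Hidden Markov models]\label{thm:hmm}
There is a constant $c'>0$ such that, for infinitely many $n$, some
distribution $\Pi$ on $\{0,1\}^n$ has the following properties. Every matrix
$M_i(\Pi)$ has nonnegative rank at most $n$. Every hidden Markov model with
at most $2^{c'n^{1/28}}$ states, even one with time-dependent transitions,
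is at total variation distance $1-o(1)$ from $\Pi$.
\end{theorem}

Sections~\ref{sec:polynomial}--\ref{sec:lower} prove the first two theorems.
Appendix~\ref{app:hmm} derives the third from the same estimate.

\subsection{Proof ideas}\label{sec:ideas}

Our coefficients have the form $C+g(w)$. Each letter of $w$ applies an
orthogonal matrix to a unit vector, and $g(w)$ is a coordinate of the final
vector. Signed weights can follow this vector exactly. Nonnegative weights
can follow it in expectation, at a price that grows with the number of cuts.
The price is already visible in two dimensions.

\paragraph{A planar example.}
Let the letters $0$ and $1$ act by the reflections
\[
 \begin{pmatrix}1&0\\0&-1\end{pmatrix},
 \qquad
 \frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
Start at the first coordinate vector, and let $g(w)$ be the first coordinate
at the end. At any cut, $g(w)=\langle a,b\rangle$ for a unit vector $a$
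determined by the prefix and a unit vector $b$ determined by the suffix.

The point $a/\sqrt2$ lies in the square spanned by the four signed
coordinate vectors (Figure~\ref{fig:rounding}). The prefix can therefore
choose a random corner $\sigma$ with mean $a/\sqrt2$. The suffix reports the
nonnegative number $\sqrt2(1+\langle\sigma,b\rangle)$, whose mean is
$\sqrt2+g(w)$. So four states suffice for $\sqrt2+g$ at any one cut.
Rounding at $s$ cuts shrinks the vector $s$ times, and the same method then
gives $2^{s/2}+g$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.7]
 \fill[black!8] (1,0)--(0,1)--(-1,0)--(0,-1)--cycle;
 \draw (1,0)--(0,1)--(-1,0)--(0,-1)--cycle;
 \draw[black!40] (0,0) circle (1);
 \foreach \a in {0,45,...,315} \fill (\a:1) circle (.03);
 \draw[->,thick] (0,0)--(45:.96);
 \draw[fill=white] (.5,.5) circle (.035);
 \node[above right] at (45:1) {$a$};
 \node at (.46,.1) {\small$a/\sqrt2$};
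\end{tikzpicture}
\caption{Rounding in the plane. The dots are the eight reachable vectors.
A mixture of the four corners represents any of them after scaling by
$1/\sqrt2$.}
\label{fig:rounding}
\end{figure}

In this example the loss can be avoided. Only eight vectors are reachable,
so a program with eight states can store the vector itself. We need matrices
for which no small set of states can do this, even approximately.

\paragraph{Rounding at a few cuts.}
In dimension $m$, rounding uses $2m$ states and scales the vector by
$1/\sqrt m$. Thus $C\ge m^{s/2}$ pays for any $s$ cuts. A slightly larger
constant lets us replace the signed coordinate vectors by a simplex, making
nonnegative rank equal to rank.

\paragraph{Contraction on a block.}
We divide the word into blocks. Each block applies a diagonal sign matrix, a
Hadamard matrix, and another diagonal sign matrix. The signs are $k$-wise
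independent. As a result, every fixed matrix coefficient of the block has
$L^k$ norm at most $k/\sqrt m$. By H\"older's inequality, the average of the
block matrix has small operator norm, even after conditioning on an event of
probability $m^{-\Omega(k)}$.

\paragraph{Counting the products.}
Fix the vertices that a monotone program visits between blocks. The
remaining weight is a product of nonnegative functions, one for each block.
If the program is narrow, most of its weight lies in products that are not
too concentrated. Every block then contracts, and the correlation with $g$
decays exponentially in the number of blocks. But $C+g$ has a known
correlation with $g$. A number of blocks proportional to $s$ makes these
facts incompatible, so each block can have length of order $d/s$.

\paragraph{From programs to circuits.}
A circuit gives products on nested intervals in place of consecutive ones.
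The contraction uses operator norms, so it tolerates an inner interval being
replaced by its average matrix. We prove it in this form from the start.

\subsection{Related work}\label{sec:related}

The closest work is that of Fournier, Malod, Szusterman, and
Tavenas~\cite{FMST19}, who identified the difficulty of making nonnegative
factorizations at different cuts compatible. The width of a monotone program
is also known as nonnegative tensor-train rank. Separations between this
quantity and ordinary tensor-train rank follow from matrices whose
nonnegative rank exceeds their rank; see Glasser, Sweke, Pancotti, Eisert,
and Cirac~\cite{GSPEC19}. In Theorem~\ref{thm:gap}, no cut has such a
matrix.

Two-part lower bounds are known to be weak in some Boolean models.
Hromkovi\v{c}, Petersen, and Schnitger~\cite{HPS09} show this for
nondeterministic automata. Draisma, Kushilevitz, and Weinreb~\cite{DKW11}
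show it for nondeterministic and randomized multiparty communication. Their
upper bounds are covers or bounded-error protocols, which do not supply
exact nonnegative factorizations of the given table.

Several of our ingredients have earlier sources. Adding a constant to a
signed computation to make it stochastic goes back to
Turakainen~\cite{Turakainen69}, and Lemma~\ref{lem:rounding} is a
quantitative form of his idea. Hrube\v{s}~\cite{Hrubes20} studied the
monotone complexity of small perturbations of the all-ones polynomial.
Products of sign matrices and Hadamard matrices define the Forrelation
problem of Aaronson and Ambainis~\cite{AA18}. Our signs come from the
standard polynomial construction of limited independence~\cite{Joffe74}.

Decomposing a monotone circuit into nonnegative products is the method of
Valiant~\cite{Valiant80} and of Jerrum and Snir~\cite{JS82}. Raz and
Yehudayoff~\cite{RY11} and Chattopadhyay, Datta, and
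Mukhopadhyay~\cite{CDM21} combine it with discrepancy bounds for two-part
products. Our polynomial is a short sum of two-part products at every cut,
so the estimate must gain from many parts at once. The proofs below do not
depend on any of these results.

\section{Preliminaries}\label{sec:preliminaries}

Logarithms are binary, and $[d]=\{1,\ldots,d\}$. We identify a homogeneous
polynomial $f$ of degree $d$ with its coefficient function on $\{0,1\}^d$.
Thus $f(w)$ is the coefficient of $x_{w_1}\cdots x_{w_d}$. Unless a
distribution is named, expectations are over independent uniform letters,
and $\norm{P}_a=(\E|P|^a)^{1/a}$ for a function $P$ of these letters. Norms
without a subscript are Euclidean norms for vectors and operator norms for
matrices.

\subsection{Programs and circuits}

An \emph{algebraic branching program} of degree $d$ is a directed graph with
layers $0,\ldots,d$. The first and last layers contain one vertex each. An
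edge joins consecutive layers and carries a linear form
$\alpha x_0+\beta x_1$. The program computes the sum, over paths from the
first layer to the last, of the ordered product of their labels. It is
monotone if all $\alpha,\beta$ are nonnegative.

A \emph{monotone noncommutative circuit} is an acyclic graph of gates with
one designated output. Each input gate holds $x_0$, $x_1$, or a nonnegative
real number. Every other gate computes the sum or the ordered product of two
earlier gates.

\subsection{Factorizations at cuts}

\begin{definition}[Nonnegative factorizations]\label{def:factorization}
Fix $s\ge1$ distinct cuts, splitting each word into nonempty segments
$u_0,\ldots,u_s$. A \emph{nonnegative factorization of width $r$} at these
cuts is an identity
\[
 f(u_0\cdots u_s)=A_0(u_0)A_1(u_1)\cdots A_s(u_s),
\]
where $A_0(u_0)$ is a row vector, $A_s(u_s)$ is a column vector, and the
other factors are square matrices. All have dimension $r$ and nonnegative
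entries. They may depend arbitrarily on their own segments.
\end{definition}

At one cut, the least width is the nonnegative rank. At all $d-1$ cuts, it
is the least width of a monotone program. The following bound connects the
intermediate cases to programs.

\begin{proposition}[Filling in the segments]\label{prop:filling}
Suppose that $f$ has a nonnegative factorization of width $r$ at cuts whose
segments have length at most $L$. Then $f$ has a monotone branching program
of width at most $r2^L$.
\end{proposition}

\begin{proof}
A vertex records the state at the latest cut, if there is one, and the
letters read since then. Inside a segment, an edge of weight one appends the
next letter. At the last letter the whole segment $u_j$ is known. The program
moves to each state at the next cut, or to the final vertex, with the weight
given by $A_j(u_j)$. Summing over paths gives the matrix product.
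\end{proof}

Evenly spaced cuts have $L=\lceil d/(s+1)\rceil$. This is the upper bound
that Theorem~\ref{thm:cuts} matches.

\section{The polynomial}\label{sec:polynomial}

The planar example failed because its two reflections preserve a small set.
We keep the sign changes and the Hadamard matrix, but increase the dimension
and let a whole block of letters choose the signs.

\subsection{Parameters}

Fix $d$ and $s$ as in Theorem~\ref{thm:cuts}. Let $q$ be the least even
integer with $2^q\ge d^3$. Let $k$ be the largest even integer with
$2kq\le d/(840s)$. Put
\[
 m=2^q,\qquad \ell=2kq,\qquad t=\lfloor d/\ell\rfloor,\qquad
 C=m^{s+2},\qquad \lambda=k/\sqrt m.
\]
Here $m$ is the dimension, $\ell$ is the block length, and $t$ is the number
of blocks. We have $64\le m<4d^3$ and $q\le5\log d$. The bound on $s$ gives
$d/(840s)\ge4q$, so $k\ge2$. Maximality of $k$ then gives
$4kq\ge2(k+2)q>d/(840s)$. Also $k^3\le d^3\le m$. We will use these facts in
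the form
\begin{equation}\label{eq:parameters}
 t\ge840s,\qquad m^k\ge2^{d/(3360s)},\qquad \lambda\le m^{-1/6}.
\end{equation}

\subsection{Blocks of signs}

Index the coordinates of $\R^m$ by the field $\F=\F_{2^q}$, with trace
$\Tr:\F\to\F_2$. The matrix
\[
 H=m^{-1/2}\bigl((-1)^{\Tr(ij)}\bigr)_{i,j\in\F}
\]
is orthogonal. For $y=(y_0,\ldots,y_{k-1})\in\F^k$, define
\[
 \varepsilon_i(y)=(-1)^{\Tr(y_0+y_1i+\cdots+y_{k-1}i^{k-1})},
 \qquad D_y=\diag\bigl(\varepsilon_i(y)\bigr)_{i\in\F}.
\]
A uniform polynomial of degree below $k$ takes independent uniform values at
any $k$ distinct points. Hence, for uniform $y$, any $k$ of the signs
$\varepsilon_i(y)$ are independent and uniform.

The first $t\ell$ positions of a word form $t$ consecutive \emph{blocks} of
length $\ell$. Using a fixed basis of $\F^k$ over $\F_2$, read the two halves
of a block as $y,z\in\F^k$. The block's matrix is
\[
 Q(y,z)=D_yHD_z.
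\]
This matrix can be formed one letter at a time. Indeed,
$D_{y+y'}=D_yD_{y'}$, so $D_y$ is a product with one diagonal factor for each
bit of $y$. Absorb $H$ into the first factor of $D_z$, and assign the identity
to both letters at positions after the last block. We obtain orthogonal
matrices $U_j(0),U_j(1)$ for all $j\in[d]$.

Let $e$ be the coordinate vector indexed by $0\in\F$. Define
\begin{equation}\label{eq:polynomial}
 g(w)=e^\T U_1(w_1)\cdots U_d(w_d)e,\qquad f(w)=C+g(w).
\end{equation}
Since $|g|\le1$, all coefficients of $f$ lie in $[C-1,C+1]$.
Equation~\eqref{eq:polynomial} describes a signed program of width $m+1$,
which can be written down in polynomial time. The number $\sqrt m$ is an
integer, so $m^{t/2}f$ has positive integer coefficients. Everything we prove
about ranks, factorizations, and sizes applies unchanged to positive
multiples of $f$. We therefore work with $f$ itself.

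\subsection{Moments}

Two calculations drive the lower bound. The first says that $f$ has an
inverse-polynomial correlation with $g$.

\begin{lemma}[The correlation]\label{lem:correlation}
We have $\E f=C$ and $\E[fg]=1/m$.
\end{lemma}

\begin{proof}
Write the last block as $(y,z)$ and condition on the earlier blocks. The
vector $He$ has every entry equal to $m^{-1/2}$, and
$D_ze=\varepsilon_0(z)e$. Thus, for a fixed unit vector $a$,
\[
 g=\varepsilon_0(z)\,m^{-1/2}\sum_i a_i\varepsilon_i(y).
\]
The signs have mean zero and are pairwise independent. It follows that
$\E g=0$ and $\E g^2=1/m$, which gives both assertions.
\end{proof}

The second says that one block spreads out every vector. Its uniformity in
the two vectors will let us condition on the rest of the word.

\begin{lemma}[One block]\label{lem:block}
For all $u,v\in\R^m$ and independent uniform $y,z\in\F^k$,
\[
 \norm{u^\T Q(y,z)v}_k\le\lambda\norm u\norm v.
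\]
\end{lemma}

\begin{proof}
Expand the $k$th power of
$\sum_{i,j}u_iH_{ij}v_j\varepsilon_i(y)\varepsilon_j(z)$. Call a $k$-tuple of
indices \emph{even} if every index occurs in it an even number of times. The
product of the signs along a $k$-tuple has mean one if the tuple is even,
and mean zero otherwise. Since $k$ is even and $|H_{ij}|=m^{-1/2}$,
\[
 \E\,|u^\T Q(y,z)v|^k\le m^{-k/2}
 \Bigl(\sum_{(i_1,\ldots,i_k)\text{ even}}\prod_a|u_{i_a}|\Bigr)
 \Bigl(\sum_{(j_1,\ldots,j_k)\text{ even}}\prod_a|v_{j_a}|\Bigr).
\]
Each even tuple is constant on the pairs of some perfect matching of $[k]$.
There are at most $k^{k/2}$ matchings, and each contributes $\norm u^k$ to
the first sum. The first sum is therefore at most $k^{k/2}\norm u^k$.
Bounding the second in the same way and taking $k$th roots proves the lemma.
\end{proof}

\section{Nonnegative factorizations}\label{sec:factorizations}

We now show that $f$ looks easy at any few cuts. This part uses only the
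orthogonality of the matrices and the size of $C$.

\subsection{One cut}

When all entries of a matrix are close to a large constant, its columns lie
in a narrow cone. That cone fits inside a simplicial cone of nonnegative
vectors in the same column space.

\begin{lemma}[Nearly constant matrices]\label{lem:flat}
Let $M$ have rank $r$ and entries in $[C-1,C+1]$. If $C\ge20r^2+1$ and
$r\ge1$, then $\rank_+M=r$.
\end{lemma}

\begin{proof}
Fix a column $a$. Let $V$ consist of the vectors in the column space whose
first entry is zero; it has dimension $r-1$. Choose a basis
$u_1,\ldots,u_{r-1}$ of $V$ of maximum volume subject to
$\norm{u_j}_\infty\le1$. By Cramer's rule, the coefficients of any $v\in V$
in this basis have absolute value at most $\norm v_\infty$. Put
\[
 u_0=-\sum_{j=1}^{r-1}u_j,\qquad L=20r,\qquad
 h_j=a+Lu_j\quad(0\le j<r).
\]
Each $h_j$ is nonnegative, because $\norm{Lu_j}_\infty\le20r^2\le C-1$.

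Write any column as $a'=\alpha a+v$ with $v\in V$. Comparing first entries
gives $|\alpha-1|\le2/(C-1)\le1/2$. Hence
\[
 \norm v_\infty\le\norm{a'-a}_\infty+|\alpha-1|\,\norm a_\infty
 \le2+\frac{2(C+1)}{C-1}\le5.
\]
Thus $v=\sum_{j=0}^{r-1}b_ju_j$ with $b_0=0$ and $|b_j|\le5$. Set
\[
 \gamma=\frac1r\Bigl(\alpha-\frac1L\sum_jb_j\Bigr)
 \ge\frac1r\Bigl(\frac12-\frac14\Bigr)=\frac5L.
\]
Since $\sum_{j=0}^{r-1}u_j=0$, we have
$a'=\sum_{j=0}^{r-1}(\gamma+b_j/L)h_j$. These coefficients are nonnegative.
So $\rank_+M\le r$, and the reverse inequality always holds.
\end{proof}

By \eqref{eq:polynomial}, $M_i(f)$ is a constant matrix plus a matrix of
inner products in $\R^m$. Its rank is at most $m+1$. Since $m\ge64$, we have
$C\ge m^3\ge20(m+1)^2+1$. The lemma gives
\begin{equation}\label{eq:ranks}
 \rank_+M_i(f)=\rank M_i(f)\le m+1\le4d^3\qquad(0\le i\le d).
\end{equation}

\subsection{Several cuts}

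For several cuts, we repeat the rounding from the planar example.

\begin{lemma}[Repeated rounding]\label{lem:rounding}
At every set of $s$ cuts, $f$ has a nonnegative factorization of width $2m$.
\end{lemma}

\begin{proof}
The states are the signed coordinate vectors $\pm e_j$. For a unit vector
$a$, define a distribution $\rho_a$ on states as follows. Give
$\sign(a_j)e_j$ probability $|a_j|/\sqrt m$. These probabilities sum to at
most one by Cauchy--Schwarz. Divide the remainder equally between $e$ and
$-e$. The mean of $\rho_a$ is $a/\sqrt m$.

Let $V_j$ be the product of the letter matrices along segment $u_j$, so that
$g=e^\T V_0\cdots V_se$. For states $\sigma,\sigma'$ and $1\le j<s$, put
\[
 A_0(u_0)_\sigma=\rho_{V_0^\T e}(\sigma),\qquad
 A_j(u_j)_{\sigma,\sigma'}=\rho_{V_j^\T\sigma}(\sigma'),\qquad
 A_s(u_s)_\sigma=C+m^{s/2}\sigma^\T V_se.
\]
All entries are nonnegative, since $C\ge m^{s/2}$. The factors
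$A_0,\ldots,A_{s-1}$ describe a Markov chain on the states. Its state
$\sigma$ at the last cut satisfies
$\E\,\sigma^\T=m^{-s/2}e^\T V_0\cdots V_{s-1}$. The full product is the mean
of $A_s(u_s)_\sigma$, which is $C+g$.
\end{proof}

\section{Monotone lower bounds}\label{sec:lower}

Programs and circuits both express $f$ as a sum of nonnegative products. We
first bound the correlation of one product with $g$. We then count the
products that each model provides.

\subsection{Nested products}

\begin{definition}[Nested products]\label{def:nested}
Let $\mathcal I$ be a family of nonempty intervals of $[d]$ that includes
$[d]$, in which any two intervals are disjoint or nested. The \emph{part}
$A_I$ of $I\in\mathcal I$ consists of the positions of $I$ that lie in no
smaller member of $\mathcal I$. A \emph{nested product} is a function
\[
 P(w)=\prod_{I\in\mathcal I}\varphi_I(w|_{A_I}),\qquad \varphi_I\ge0.
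\]
A part is \emph{wide} if it contains an entire block.
\end{definition}

The parts are disjoint and cover $[d]$. A part may be empty, in which case
its factor is a constant. Write $k'=k/(k-1)$ for the exponent dual to $k$.

\begin{lemma}[Contraction]\label{lem:contraction}
If $P$ is a nested product with at least $p$ wide parts, then
\[
 |\E[Pg]|\le\lambda^p\norm P_{k'}.
\]
\end{lemma}

\begin{proof}
For $I\in\mathcal I$, let $U_I$ be the ordered product of the letter matrices
along $I$. Define the matrix
\[
 N_I=\E\Bigl[\,U_I\prod_{J\in\mathcal I,\ J\subseteq I}\varphi_J\Bigr].
\]
Let $J_1,\ldots,J_h$ be the maximal members of $\mathcal I$ properly contained
in $I$, from left to right. Then $U_I=V_0U_{J_1}V_1\cdots U_{J_h}V_h$, where
the $V_i$ are the products along the remaining gaps. These are orthogonal
matrices that depend only on the letters in $A_I$. The letters in
$A_I,J_1,\ldots,J_h$ are independent, so
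\[
 N_I=\E\bigl[\varphi_I\,V_0N_{J_1}V_1\cdots N_{J_h}V_h\bigr].
\]

Fix unit vectors $u,v$, and put
\[
 Z=u^\T V_0N_{J_1}V_1\cdots N_{J_h}V_hv,\qquad
 \kappa=\prod_{i=1}^h\norm{N_{J_i}}.
\]
We always have $|Z|\le\kappa$. Suppose that $A_I$ contains a block. That
block is an interval, so it lies in a single gap. After conditioning on the
other letters of $A_I$, we have $Z=\tilde u^\T Q(y,z)\tilde v$ for fixed
vectors with $\norm{\tilde u}\norm{\tilde v}\le\kappa$.
Lemma~\ref{lem:block} bounds the conditional $k$th moment by
$(\lambda\kappa)^k$. Averaging gives $\norm Z_k\le\lambda\kappa$.

H\"older's inequality gives
$|u^\T N_Iv|\le\norm{\varphi_I}_{k'}\norm Z_k$. Hence
$\norm{N_I}\le\norm{\varphi_I}_{k'}\kappa$, with an additional factor
$\lambda$ when $A_I$ is wide. Since $\lambda\le1$, induction from the
smallest intervals yields
\[
 \norm{N_{[d]}}\le\lambda^p\prod_{I\in\mathcal I}\norm{\varphi_I}_{k'}
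 =\lambda^p\norm P_{k'}.
\]
Finally, $\E[Pg]=e^\T N_{[d]}e$.
\end{proof}

A single product can have a large $L^{k'}$ norm if it is concentrated on few
words. Nonnegativity limits this: a summand of $f$ cannot exceed $f$.

\begin{proposition}[The number of products]\label{prop:products}
Suppose that $f$ is a sum of $R$ nested products, each with at least $p$ wide
parts. The products may use different interval families. Then
\[
 R^{1/k}\ge m^{p/6-t/168}.
\]
\end{proposition}

\begin{proof}
Write $f=\sum_{a=1}^RP_a$. Since $0\le P_a\le f\le2C$,
\[
 \norm{P_a}_{k'}\le(2C)^{1/k}(\E P_a)^{1-1/k}.
\]
Concavity and $\sum_a\E P_a=C$ give
\[
 \sum_a\norm{P_a}_{k'}\le(2C)^{1/k}R^{1/k}C^{1-1/k}\le2CR^{1/k}.
\]
By Lemmas~\ref{lem:correlation} and~\ref{lem:contraction},
\[
 \frac1m=\sum_a\E[P_ag]\le2C\lambda^pR^{1/k}.
\]
Now use \eqref{eq:parameters}: we have $\lambda^{-p}\ge m^{p/6}$ and
$2Cm\le m^{s+4}\le m^{5s}\le m^{t/168}$.
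\end{proof}

\subsection{Branching programs}

For a program, the products come from fixing the vertices between blocks.

\begin{proposition}[Program width]\label{prop:programs}
Every monotone branching program for $f$ has width at least $m^{k/7}$.
\end{proposition}

\begin{proof}
Let the width be $W$. Cut after each of the first $t-1$ blocks. This gives
$t$ segments, each containing a block. Group the paths by the vertices that
they visit at these cuts. The total weight of one group is a product of
nonnegative functions of the segments. It is therefore a nested product with
$t$ wide parts, using the family formed by the segments and $[d]$.

There are at most $W^t$ groups. Proposition~\ref{prop:products} gives
$W^{t/k}\ge m^{t/6-t/168}\ge m^{t/7}$.
\end{proof}

\subsection{Circuits}

A circuit has no fixed layers, so we choose the cuts separately in each of
its parse trees. The rule for choosing them must be local. Otherwise, the
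trees with a given set of cuts need not sum to a product.

A \emph{parse tree} starts at the output gate, keeps one input at each sum
gate, and keeps both inputs at each product gate. A gate reached more than
once is expanded separately each time. The \emph{word} of the tree lists its
variable leaves from left to right. Its \emph{weight} is the product of its
constant leaves. By distributivity, the coefficient of $w$ is the total
weight of the parse trees with word $w$.

\begin{lemma}[Decomposing a circuit]\label{lem:decomposition}
If $f$ has a monotone noncommutative circuit of size $S$, then $f$ is a sum
of at most $(Sd^2)^{t/4}$ nested products, each with at least $t/14$ wide
parts.
\end{lemma}

\begin{proof}
Weights cannot cancel, so every parse tree of positive weight has a word of
length $d$. In such a tree, the variables below a node occupy an interval of
$[d]$.

Mark nodes from the leaves upward. The \emph{load} of a node is the number of
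variable leaves in its subtree that do not lie below a marked proper
descendant. Mark the node when its load is at least $4\ell$. An unmarked
child contributes less than $4\ell$ to its parent's load, and a marked child
contributes nothing. Thus every load is less than $8\ell$. Different marked
nodes count disjoint sets of variables. Their number $N$ satisfies
$4\ell N\le d<(t+1)\ell$, so $N\le t/4$.

The \emph{type} of the tree is the set of pairs (gate, interval) at its marked
nodes. Their intervals are distinct, because every marked node has positive
load. There are at most $Sd(d+1)/2\le Sd^2-1$ possible pairs, and hence at
most $(Sd^2)^{t/4}$ types.

Fix a type that occurs. Its intervals, together with $[d]$, form a nested
family. The size of each part is the load of a marked node or of the root,
so it is less than $8\ell$. A part therefore contains at most seven blocks.
The two ends of each marked interval split at most two blocks. At least
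$t-2N\ge t/2$ blocks are unsplit, and each of them lies in one part. Thus at
least $t/14$ parts are wide.

It remains to show that the trees of this type sum to a nested product. Cut
a tree at its marked nodes. Each marked node roots a \emph{piece}, which ends
at leaves or at the next marked nodes; call the latter \emph{holes}. There is
also a top piece, starting at the output and ending at leaves or at the
highest marked nodes. It is a single hole if the root is marked.

The type specifies the starting gate of every piece, the gates at its holes,
and the positions of its variables and holes. The marking rule adds a
condition on each piece separately. Count only the variable leaves of that
piece. In the top piece there must be fewer than $4\ell$. In any other piece,
the root must be the only node with at least $4\ell$ of them below it.

Conversely, choose pieces independently subject to these specifications and
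conditions, and attach them at the holes. Induction from the leaves shows
that the marked nodes of the resulting tree are exactly the roots of the
pieces other than the top one. So trees of this type correspond bijectively
to tuples of admissible pieces, and their weights multiply.

For a marked interval $I$, let $\varphi_I(u)$ be the total weight of its
admissible pieces whose variables spell $u$. Define the factor for the top
piece in the same way. If $[d]$ is unmarked, that factor is $\varphi_{[d]}$.
Otherwise it is a constant, which we absorb into $\varphi_{[d]}$. The trees of
the given type then contribute exactly $\prod_I\varphi_I(w|_{A_I})$. Summing
over types proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:gap} and~\ref{thm:cuts}]
Take the polynomial $m^{t/2}f$. The first assertion of
Theorem~\ref{thm:cuts} is \eqref{eq:ranks}. The second is
Lemma~\ref{lem:rounding}, since $2m<8d^3$.

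For a monotone circuit of size $S$, Lemma~\ref{lem:decomposition} and
Proposition~\ref{prop:products} give
\[
 (Sd^2)^{t/(4k)}\ge m^{t/84-t/168}=m^{t/168}.
\]
Thus $Sd^2\ge m^{k/42}$. Proposition~\ref{prop:programs} gives a larger lower
bound for the width of a program. By \eqref{eq:parameters},
\[
 m^{k/42}\ge2^{d/(141120s)}\ge2^{cd/s},
\]
which proves the third assertion. Taking $s=1$ proves
Theorem~\ref{thm:gap}.
\end{proof}

\section{Further questions}\label{sec:questions}

How small can the nonnegative ranks be in an exponential separation? Our
dimension is cubic in the degree, and we do not know whether a constant
would suffice. What happens if the coefficient matrix has small nonnegative
rank for \emph{every} division of the positions into two sets? Our
factorizations handle divisions with few alternations. The stronger
hypothesis is the natural one for commutative circuits, which may group the
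positions arbitrarily.

\appendix
\section{Hidden Markov models}\label{app:hmm}

The coefficients of $f$ are nearly equal, so its normalization is close to
the uniform distribution. To obtain a large statistical distance, we
concatenate many independent samples. A cut meets at most one of them, while
their small correlations with $g$ accumulate.

A hidden Markov model with $W$ states first draws an initial state. At each
step, it draws a letter and a new state from a joint distribution that
depends only on the time and the current state. The letters form its output.

\begin{proof}[Proof of Theorem~\ref{thm:hmm}]
Take $s=1$ and $d$ large, so $C=m^3$. By Lemma~\ref{lem:correlation},
$\pi(w)=2^{-d}f(w)/C$ is a probability distribution, and the mean of $g$
under $\pi$ is
\[
 \mu=\frac1{mC}=m^{-4}.
\]
The density of $\pi$ with respect to the uniform distribution is at most two.
Let $\Pi$ be the law of $\nu=m^9$ independent samples
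$w^{(1)},\ldots,w^{(\nu)}$ from $\pi$, written consecutively. Its length is
$n=\nu d=O(d^{28})$. Every $M_i(\Pi)$ is obtained from some $M_j(f)$ by
repeating and rescaling rows and columns. By \eqref{eq:ranks}, its
nonnegative rank is at most $m+1\le n$.

Put $K=m^{k/12}$ and consider a model with $W\le K^{1/3}$ states. We construct
an event that is likely under $\Pi$ and unlikely under the model. Divide each
of the $\nu$ samples into $t$ segments, as in
Proposition~\ref{prop:programs}. Given the hidden states at all segment
boundaries, the segments are independent. The conditional law of a segment
depends only on its two boundary states. Each segment therefore has at most
$W^2$ possible conditional densities with respect to the uniform
distribution.

Call a value of a segment \emph{heavy} if one of these densities exceeds $K$
there. Heavy values have uniform measure at most $W^2/K$, by Markov's
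inequality. Let $\mathcal E$ be the event that no segment is heavy and
\[
 \sum_{a=1}^{\nu}g(w^{(a)})\ge\nu\mu/2.
\]
Since $|g|\le1$, Chebyshev's inequality and a union bound give
\[
 \Pi(\mathcal E)\ge1-\frac4{\nu\mu^2}-\frac{2\nu tW^2}K
 \ge1-\frac4m-\frac{2\nu t}{K^{1/3}}=1-o(1).
\]
Here $K=2^{\Omega(d)}$ by \eqref{eq:parameters}, while $\nu t$ is polynomial
in $d$.

Now use the model, and condition on all boundary states. For one sample,
multiply the conditional densities of its $t$ segments, setting each to zero
on heavy values. The result $P$ is a nested product with $t$ wide parts. Each
factor has mean at most one and maximum at most $K$. Hence $\E P\le1$ and
$\norm P_{k'}\le K^{t/k}$. Lemma~\ref{lem:contraction} gives
\[
 |\E[Pg]|\le(\lambda K^{1/k})^t\le m^{-t/12}\le\mu/8.
\]
Set $\theta=\mu/4$. Using $\exp(x)\le1+x+x^2$ for $|x|\le1$, we obtain
\[
 \E[P\exp(\theta g)]\le1+\theta\mu/8+\theta^2=1+3\mu^2/32.
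\]
The samples are conditionally independent. The conditional probability of
$\mathcal E$ is therefore at most
\[
 \exp(-\theta\nu\mu/2)\,(1+3\mu^2/32)^\nu
 \le\exp(-\nu\mu^2/32)=\exp(-m/32).
\]
The same bound holds after averaging over the states. Thus the model is at
total variation distance $1-o(1)$ from $\Pi$. Finally,
$K^{1/3}=2^{\Omega(d)}\ge2^{c'n^{1/28}}$ for an absolute constant $c'>0$.
\end{proof}

\end{document}
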